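\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathcal C}
\newcommand{\CM}{\mathcal M}
\newcommand{\CV}{\mathcal V}
\newcommand{\wM}{\widetilde M}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[The maximal function on Carnot groups]{Sobolev regularity of the Hardy--Littlewood maximal function on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the centered and non-centered Hardy--Littlewood maximal operators over Carnot--Carath\'eodory balls are bounded and continuous on the horizontal Sobolev space $W^{1,p}(\G)$, for every Carnot group $\G$ and every $1<p<\infty$. The fractional operators are also covered. This extends the Euclidean theorems of Kinnunen and Luiro to groups of arbitrary step, with no curvature-type hypothesis. The main new ingredient is that Carnot--Carath\'eodory spheres always have Assouad dimension $Q-1$, where $Q$ is the homogeneous dimension.
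\end{abstract}
\maketitle

\section{Introduction}

Let $\G$ be a Carnot group of step $s$ and homogeneous dimension $Q$, with Carnot--Carath\'eodory distance $d$ and Haar measure normalised by $|B(x,r)|=r^Q$. For $0\le\beta<Q$ and $f\in L^1_{loc}(\G)$, the centered and non-centered maximal functions are
\[
M_\beta f(x):=\sup_{r>0}r^\beta\fint_{B(x,r)}|f|,\qquad
\wM_\beta f(x):=\sup_{r>0}\ \sup_{d(z,x)\le r}r^\beta\fint_{B(z,r)}|f|.
\]
The Hardy--Littlewood operators are $M=M_0$ and $\wM=\wM_0$. We write $\nabla$ for the left-invariant horizontal gradient, and $W^{1,p}(\G)$ for the space of $f\in L^p(\G)$ with $\nabla f\in L^p(\G)$.

On $\R^n$, Kinnunen \cite{Ki} proved that $M$ is bounded on $W^{1,p}$ for $1<p<\infty$. The fractional version is due to Kinnunen and Saksman \cite{KS}. Continuity on $W^{1,p}$, which is not a formal consequence of boundedness, was obtained by Luiro \cite{Lu1}. The Euclidean theory has since moved to the endpoint $p=1$; see the survey \cite{Ca} and the recent works \cite{We,Op,Lo}.

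Outside the commutative setting, the case $p>1$ is already problematic. Kinnunen's argument uses that averages commute with derivatives. On $\G$, averages over balls commute with the right-invariant vector fields, whereas $\nabla$ is made of left-invariant ones. General metric arguments do not suffice either: Buckley \cite{Bu} found doubling spaces on which the maximal function of a Lipschitz function is discontinuous, and for this reason $M$ is often replaced by a smoothed substitute, as in Kinnunen and Latvala \cite{KL}.

For $M$ itself, the closest earlier results are those of MacManus \cite{Ma}, and of Heikkinen, Lehrb\"ack, Nuutinen and Tuominen \cite{HLNT} in the fractional case. They obtain Sobolev bounds by assuming \emph{relative $1$-annular decay}, which in our setting amounts to
\begin{equation}\label{eq:relative}
|B(w,\rho)\cap B(x,r+h)\setminus B(x,r)|\le C\,\frac h\rho\,|B(w,\rho)|,\qquad 0<h\le\rho\le r/2.
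\end{equation}
One can verify \eqref{eq:relative} when a measure contraction property is available. This is so in the Heisenberg groups \cite{Ju} and in all groups of step two \cite{BaR}. In higher step that property can fail, already in the Engel group \cite{BoR}. To our knowledge, both \eqref{eq:relative} and the validity of Kinnunen's theorem were open for general Carnot groups. Our main result settles the second question, together with the continuity.

\begin{theorem}\label{thm:main}
Let $\G$ be any Carnot group, $1<p<\infty$, $0\le\beta<Q/p$ and $1/q=1/p-\beta/Q$. Let $\CM$ be either $M_\beta$ or $\wM_\beta$. If $f\in W^{1,p}(\G)$, then $\CM f\in W^{1,q}(\G)$ and, for every $1<a<p$,
\begin{equation}\label{eq:pointwise}
|\nabla\CM f|\le C(\G,a)\,\big(\wM_{a\beta}(|\nabla f|^a)\big)^{1/a}\qquad\text{a.e.}
\end{equation}
In particular, $\|\nabla\CM f\|_q\le C(\G,p,\beta)\|\nabla f\|_p$. Furthermore, $\CM:W^{1,p}(\G)\to W^{1,q}(\G)$ is continuous.
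\end{theorem}

The proof rests on a geometric estimate for the spheres $S(x,r):=\{y:d(x,y)=r\}$, which may be of independent interest.

\begin{theorem}\label{thm:spheres}
For every Carnot group $\G$ and every $\eps>0$ there is $C=C(\G,\eps)$ with the following property. If $x,w\in\G$ and $0<h\le\rho\le r$, then $S(x,r)\cap B(w,\rho)$ can be covered by $C(\rho/h)^{Q-1+\eps}$ balls of radius $h$.
\end{theorem}

The exponent $Q-1$ cannot be lowered, because the $h$-neighbourhood of a unit sphere has measure at least $(1+h)^Q-1$. Thus spheres have Assouad dimension exactly $Q-1$.

Theorem \ref{thm:spheres} gives \eqref{eq:relative} with $(h/\rho)^{1-\eps}$ in place of $h/\rho$. At first sight this is useless for derivatives, which require $h\to0$. However, dilations allow us to stop at $h\sim\rho^s$, and the loss is then absorbed by the hypothesis $p>1$. We do not know whether $\eps=0$ is admissible, and we make no claim at $p=1$.

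To prove Theorem \ref{thm:spheres}, we follow each point of the sphere inwards along a geodesic. No smoothness of geodesics is available, but we show that they are almost straight at most scales, uniformly in the geodesic. The starting point, Lemma \ref{lem:step}, is a one-sided version of the blow-up theorem of Hakavuori and Le Donne \cite{HLD}. Its proof uses the cut-and-correct technique of Leonardi and Monti \cite{LM}; see also \cite{MPV}. Viewing magnification as a dynamical system is an idea of Furstenberg \cite{Fu}, and the counting of good scales is in the spirit of mean porosity \cite{KR}.

\medskip
\textit{Structure of the paper.} Geodesics are studied in Section \ref{sec:geodesics}, and Theorem \ref{thm:spheres} is proved in Section \ref{sec:spheres}. In Section \ref{sec:averages} we deduce a trace inequality on spheres and estimate the derivatives of ball averages. Sections \ref{sec:bounded} and \ref{sec:continuity} contain, respectively, the boundedness and the continuity assertions of Theorem \ref{thm:main}.

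\section{Geodesics at small scales}\label{sec:geodesics}

We first fix the notation. The Lie algebra of $\G$ is $V_1\oplus\dots\oplus V_s$, with a Euclidean norm on $V_1$. The identity is $e$, the dilations are $\delta_t$, and $\|z\|:=d(e,z)$. The Haar measure is invariant under left and right translations and under inversion. The projection $\pi:\G\to V_1$ is a $1$-Lipschitz homomorphism, and $\|\exp v\|=|v|$ for $v\in V_1$.

Balls are open. A \emph{geodesic} is an isometric embedding of an interval, and any two points are joined by one. A Lipschitz curve $\gamma$ is horizontal, has the same length as $\pi\circ\gamma$, and is determined by $\gamma(0)$ and $\pi\circ\gamma$. We write $X\lesssim Y$ for $X\le CY$.

For a subspace $W\subseteq V_1$, let $\F_k(W)$ be the free Carnot group of step at most $k$ generated by $W$, with layers $W_1=W,\dots,W_k$. The canonical morphisms
\[
\F_s(V_1)\to\G,\qquad \F_k(W)\to\F_{k-1}(W)
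\]
are $1$-Lipschitz. The kernel of the second one is the central subgroup $\exp W_k$. Lifting a geodesic shows that every point of $\F_{k-1}(W)$ has a preimage of the same norm. Also, $\F_k(W)$ is isometrically embedded in $\F_k(V_1)$, since the orthogonal projection onto $W$ induces a $1$-Lipschitz retraction.

Let $\CC$ be the set of $1$-Lipschitz curves $c:[0,1]\to V_1$ with $c(0)=0$. It is compact in the uniform topology. Denote by $\gamma_c$ and $\gamma_c^k$ the horizontal lifts of $c$, starting at $e$, to $\G$ and to $\F_k(V_1)$. By the Arzel\`a--Ascoli theorem and the uniqueness of lifts, they depend continuously on $c$. Hence the sets
\[
\CC_k:=\{c\in\CC:\|\gamma_c^k(1)\|=1\}=\{c\in\CC:\gamma_c^k\text{ is a geodesic}\}
\]
are compact. Note that $\CC_1$ consists of the segments $t\mapsto tv$ with $|v|=1$.

\begin{lemma}\label{lem:step}
If $k\ge2$ and $c\in\CC_k$, then $\|\gamma_c^{k-1}(t)\|/t\to1$ as $t\to0^+$.
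\end{lemma}

\begin{proof}
Implicit constants in this proof may depend on $c$. Let $W$ be the span of $c([0,1])$, and regard $\gamma:=\gamma_c^k$ as a geodesic in $\F_k(W)$. Since $c$ is continuous and $c(0)=0$, there are times $0<t_0<\dots<t_m\le1$ such that the vectors $X_i:=c(t_i)-c(t_{i-1})$ span $W$. Put $g_i:=\gamma(t_{i-1})^{-1}\gamma(t_i)$.

Let $0<t\le t_0$ and $\ell:=\|\gamma_c^{k-1}(t)\|\le t$. We can write $\gamma(t)=g\exp Z$ with $\|g\|=\ell$ and $Z\in W_k$. Then $\|\exp Z\|\le2t$, so $|Z|\lesssim t^k$ by homogeneity. As $W_k=[W,W_{k-1}]$, there are $Y_i\in W_{k-1}$ with
\[
Z=\sum_{i=1}^m[X_i,Y_i],\qquad |Y_i|\lesssim|Z|.
\]
By homogeneity again, $\|\exp Y_i\|\lesssim t^{k/(k-1)}$. Brackets of degree larger than $k$ vanish, so
\[
\exp(-Y_i)\,g_i\exp(Y_i)=g_i\exp[X_i,Y_i].
\]
Since $\exp W_k$ is central, it follows that
\[
\gamma(t_m)=g\cdot\big(\gamma(t)^{-1}\gamma(t_0)\big)\cdot\prod_{i=1}^m\exp(-Y_i)\,g_i\exp(Y_i).
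\]
Taking norms gives $t_m\le\ell+(t_0-t)+(t_m-t_0)+Ct^{k/(k-1)}$. Therefore $t-Ct^{k/(k-1)}\le\ell\le t$.
\end{proof}

Fix a finite set $\CV$ of unit vectors of $V_1$ such that, for every unit vector $v'\in V_1$, some $v\in\CV$ satisfies $d(\exp v,\exp v')<1/4$. Let $0<\lambda<1$ and $v\in\CV$. We say that a geodesic $\gamma:[0,\rho]\to\G$ is \emph{$v$-straight at scale $j$} if
\begin{equation}\label{eq:straight}
d\big(\gamma(t),\gamma(0)\exp(tv)\big)<t/4\qquad\text{for all }\lambda^{j+1}\rho\le t\le\lambda^j\rho.
\end{equation}
If this holds for no $v\in\CV$, we call $j$ a \emph{bad scale} for $\gamma$.

\begin{proposition}\label{prop:straight}
Given $0<\lambda<1$ and $\eta>0$, there is $n_0=n_0(\G,\lambda,\eta)$ such that, for every $n\ge1$, every geodesic has at most $\eta n+n_0$ bad scales in $\{0,\dots,n-1\}$.
\end{proposition}

\begin{proof}
Define the continuous map $T:\CC\to\CC$ by $Tc(t):=\lambda^{-1}c(\lambda t)$. The lift of $Tc$ is $t\mapsto\delta_{1/\lambda}\gamma_c^k(\lambda t)$, so $T\CC_k\subseteq\CC_k$.

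We claim that every $T$-invariant Borel probability measure $\mu$ on $\CC_s$ is concentrated on $\CC_1$. Suppose that $\mu(\CC_k)=1$ with $k\ge2$, and let $\Phi(c):=\|\gamma_c^{k-1}(1)\|\le1$. For $c\in\CC_k$, Lemma \ref{lem:step} gives
\[
\Phi(T^nc)=\lambda^{-n}\|\gamma_c^{k-1}(\lambda^n)\|\to1.
\]
By invariance and dominated convergence, $\int\Phi\dd\mu=\lim_n\int\Phi\circ T^n\dd\mu=1$. Hence $\mu(\CC_{k-1})=1$, and the claim follows by descending induction.

Let $U$ be the set of $c\in\CC$ for which there is $v\in\CV$ with $d(\gamma_c(t),\exp(tv))<t/4$ for all $t\in[\lambda,1]$. It is open, and it contains $\CC_1$ by the choice of $\CV$. After a left translation and a dilation, any geodesic $\gamma$ has $\gamma(0)=e$ and $\rho=1$. Then $c=\pi\circ\gamma$ belongs to $\CC_s$, because $\F_s(V_1)\to\G$ is $1$-Lipschitz, and $j$ is a bad scale exactly when $T^jc\notin U$.

If the proposition failed, there would be $c_i\in\CC_s$ and $n_i\ge1$ such that $T^jc_i\notin U$ for more than $\eta n_i+i$ indices $j<n_i$. In particular, $n_i\to\infty$. Let $\mu_i$ be the average of the point masses at $T^jc_i$, $0\le j<n_i$. A weak limit $\mu$ of a subsequence is a $T$-invariant probability measure on $\CC_s$. Since $\CC_s\setminus U$ is closed, $\mu(\CC_s\setminus U)\ge\eta$. This contradicts the claim.
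\end{proof}

\section{The size of spheres}\label{sec:spheres}

At a straight scale, the sphere avoids a truncated cone with horizontal axis. The next lemma shows that this saves one dimension. It is a finite-scale form of the upper Ahlfors regularity of intrinsic Lipschitz graphs; compare \cite{FS}.

\begin{lemma}\label{lem:cone}
There is $D=D(\G)\ge1$ such that the following holds for all $0<\lambda<1$ and all $E\subseteq B(w,R)$.
\begin{enumerate}[i)]
\item $E$ can be covered by $D\lambda^{-Q}$ balls of radius $\lambda R$.
\item If there is a unit vector $v\in V_1$ such that
\begin{equation}\label{eq:cone}
\dist(z\exp(tv),E)\ge3t/4\qquad\text{for all $z\in E$ and }\lambda R\le t\le R,
\end{equation}
then $D\lambda^{1-Q}$ such balls suffice.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, we may take $R=1$. Let $E_\lambda\subseteq B(w,2)$ be the open $\lambda$-neighbourhood of $E$. The balls of radius $\lambda$ centered at a maximal $\lambda$-separated subset of $E$ cover $E$. Their halves are disjoint and lie in $E_\lambda$, so there are at most $(2/\lambda)^Q|E_\lambda|$ of them. This proves i). For ii), it remains to show that $|E_\lambda|\lesssim\lambda$.

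By compactness, there is $K=K(\G)\ge4$ such that $\|\exp(-v)g\exp(v)\|\le1/4$ whenever $|v|=1$ and $\|g\|\le1/K$. Suppose that $y\in E_\lambda$ and $K\lambda\le t\le1$. Write $y=zg$ with $z\in E$ and $\|g\|<\lambda\le t/K$. By homogeneity,
\[
d\big(y\exp(tv),z\exp(tv)\big)=\|\exp(-tv)g\exp(tv)\|\le t/4.
\]
Together with \eqref{eq:cone}, this gives $\dist(y\exp(tv),E)\ge t/2>\lambda$, that is, $y\exp(tv)\notin E_\lambda$.

Consequently, for every $y\in\G$, the set $\{t\in[0,1]:y\exp(tv)\in E_\lambda\}$ has diameter at most $K\lambda$. It is empty unless $y\in B(w,3)$. By right invariance of the Haar measure and Fubini's theorem,
\[
|E_\lambda|=\int_\G\int_0^1\chi_{E_\lambda}(y\exp(tv))\dd t\dd y\le3^QK\lambda.
\]
Thus $D=6^QK$ works in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
Choose $\lambda\in(0,1)$ so small that $(\#\CV+1)D\le\lambda^{-\eps/2}$. Let $n_0$ be given by Proposition \ref{prop:straight} with $\eta=\eps/2$. Let $n\ge0$ be the least integer with $\lambda^n\rho\le h$.

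For each $z\in S(x,r)\cap B(w,\rho)$, choose a geodesic from $z$ to $x$, and let $\gamma_z$ be its restriction to $[0,\rho]$. Since $d(x,\gamma_z(t))=r-t$, we have $\dist(\gamma_z(t),S(x,r))\ge t$. If $\gamma_z$ is $v$-straight at scale $j$, then \eqref{eq:straight} yields
\begin{equation}\label{eq:avoid}
\dist\big(z\exp(tv),S(x,r)\big)\ge3t/4,\qquad\lambda^{j+1}\rho\le t\le\lambda^j\rho.
\end{equation}
Assign to $z$ a word $(v_0,\dots,v_{n-1})$ in the alphabet $\CV\cup\{*\}$ as follows. If $j$ is a bad scale for $\gamma_z$, set $v_j=*$. Otherwise, let $v_j$ be a vector for which $\gamma_z$ is $v_j$-straight at scale $j$. There are at most $(\#\CV+1)^n$ words, and each word that occurs contains at most $\eps n/2+n_0$ stars.

Let $E$ be the set of points with a given word. Starting from the single ball $B(w,\rho)$, we refine a cover of $E$ in $n$ steps. At step $j$, we apply Lemma \ref{lem:cone} to the intersection of $E$ with each ball of radius $\lambda^j\rho$ of the current cover. We use i) if $v_j=*$, and otherwise ii), whose hypothesis follows from \eqref{eq:avoid}. In the end, $E$ is covered by at most $D^n\lambda^{-n(Q-1)-\eps n/2-n_0}$ balls of radius $\lambda^n\rho\le h$.

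Summing over the words, we obtain at most $\lambda^{-n_0}\lambda^{-n(Q-1+\eps)}$ balls. Since $\lambda^{-n}\le\rho/(\lambda h)$, the proof is complete.
\end{proof}

\begin{corollary}\label{cor:annular}
For every $\eps>0$, all $x,w\in\G$ and $0<h\le\rho\le r/2$,
\[
|B(w,\rho)\cap B(x,r+h)\setminus B(x,r)|\le C(\G,\eps)\,(h/\rho)^{1-\eps}\rho^Q.
\]
\end{corollary}

\begin{proof}
Following a geodesic towards $x$, we see that every point of this set is at distance less than $h$ from a point of $S(x,r)\cap B(w,2\rho)$. Cover the latter set using Theorem \ref{thm:spheres}, and double the radii.
\end{proof}

Let $S:=S(e,1)$. Let $\sigma$ be the probability measure on $S$ given by polar coordinates \cite[Proposition 1.15]{FoS}:
\begin{equation}\label{eq:polar}
\int_\G g=Q\int_0^\infty\int_Sg(\delta_t\theta)\dd\sigma(\theta)\,t^{Q-1}\dd t.
\end{equation}

\begin{corollary}\label{cor:frostman}
For every $\eps>0$, all $w\in\G$ and $0<\rho\le2$,
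\[
\sigma(B(w,\rho))\le C(\G,\eps)\,\rho^{Q-1-\eps}.
\]
\end{corollary}

\begin{proof}
We may assume that $\rho\le1/4$. In exponential coordinates, $d(y,y')\lesssim|y-y'|^{1/s}$ on compact sets \cite{NSW}. Hence there is $C_0\ge1$ such that $d(\theta,\delta_t\theta)\le C_0(t-1)^{1/s}$ for $\theta\in S$ and $1\le t\le2$. With $h:=(\rho/C_0)^s\le\rho$, we have
\[
\{\delta_t\theta:\theta\in S\cap B(w,\rho),\ 1\le t<1+h\}\subseteq B(w,2\rho)\cap B(e,1+h)\setminus B(e,1).
\]
By \eqref{eq:polar}, the set on the left has measure at least $h\,\sigma(B(w,\rho))$. Corollary \ref{cor:annular}, applied with $\eps/s$, now gives
\[
\sigma(B(w,\rho))\lesssim(\rho/h)^{\eps/s}\rho^{Q-1}\lesssim\rho^{Q-1-\eps}.\qedhere
\]
\end{proof}

\section{The derivative of the averages}\label{sec:averages}

We use the following standard facts; see \cite{FoS,Je} and \cite[Section 11]{HK}. Smooth functions are dense in $W^{1,a}_{loc}(\G)$ for $1\le a<\infty$. The usual formulae for $\nabla|u|$ and $\nabla\max(u,u')$ hold, and $\nabla u=\nabla u'$ a.e.\ on $\{u=u'\}$. A locally Lipschitz function belongs to $W^{1,\infty}_{loc}(\G)$, and its gradient is bounded a.e.\ by its pointwise Lipschitz constant. Finally, the Poincar\'e inequality
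\[
\fint_{B(x,r)}|u-u_{B(x,r)}|\le Cr\fint_{B(x,r)}|\nabla u|
\]
holds for $u\in W^{1,1}_{loc}(\G)$, where $u_B:=\fint_Bu$. Telescoping it at a Lebesgue point $x$ of $u$ gives
\begin{equation}\label{eq:telescope}
\fint_{B(x,r)}|u-u(x)|\le C\sum_{j\ge0}2^{-j}r\fint_{B(x,2^{-j}r)}|\nabla u|.
\end{equation}

\begin{lemma}\label{lem:trace}
For every $a>1$ and every smooth function $g$,
\[
\int_S|g-g_{B(e,1)}|\dd\sigma\le C(\G,a)\,\|\nabla g\|_{L^a(B(e,3))}.
\]
\end{lemma}

\begin{proof}
If $\theta\in S$, then $B(e,1)\subseteq B(\theta,2)\subseteq B(e,3)$. Hence \eqref{eq:telescope} implies
\[
|g(\theta)-g_{B(e,1)}|\lesssim\sum_{j\ge-1}2^{-j}\fint_{B(\theta,2^{-j})}|\nabla g|.
\]
Fix $0<\eps<a-1$. For $0<\rho\le2$, Jensen's inequality, Fubini's theorem and Corollary \ref{cor:frostman} give
\begin{align*}
\int_S\fint_{B(\theta,\rho)}|\nabla g|\dd y\dd\sigma(\theta)
&\le\Big(\rho^{-Q}\int_{B(e,3)}|\nabla g(y)|^a\,\sigma(B(y,\rho))\dd y\Big)^{1/a}\\
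&\lesssim\rho^{-(1+\eps)/a}\|\nabla g\|_{L^a(B(e,3))}.
\end{align*}
Since $(1+\eps)/a<1$, the resulting series in $j$ converges.
\end{proof}

For $z\in\G$ and $r>0$, define
\[
Af(z,r):=\fint_{B(z,r)}f=\int_{B(e,1)}f(z\,\delta_ry)\dd y,\qquad A_\beta f(z,r):=r^\beta Af(z,r).
\]
When applied to these functions, $\nabla$ acts on the variable $z$.

\begin{proposition}\label{prop:averages}
Let $a>1$ and $f\in W^{1,a}_{loc}(\G)$. Then $\nabla Af$ and $\partial_rAf$ exist and are continuous on $\G\times(0,\infty)$, and
\begin{equation}\label{eq:averages}
|\nabla Af(z,r)|+|\partial_rAf(z,r)|\le C(\G,a)\Big(\fint_{B(z,3r)}|\nabla f|^a\Big)^{1/a}.
\end{equation}
In particular, $Af$ is locally Lipschitz.
\end{proposition}

\begin{proof}
Suppose first that $f$ is smooth, so that $Af$ is smooth. Fix $(z,r)$ and put $m:=Af(z,r)$. By \eqref{eq:polar},
\[
\partial_rAf(z,r)=\frac Qr\int_S\big(f(z\,\delta_r\theta)-m\big)\dd\sigma(\theta).
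\]
Let $v\in V_1$ be a unit vector and $0<h<r$. The balls $B(z\exp(hv),r)$ and $B(z,r)$ differ only within $B(z,r+h)\setminus B(z,r-h)$. Thus
\[
|Af(z\exp(hv),r)-m|\le r^{-Q}\int_{B(z,r+h)\setminus B(z,r-h)}|f-m|.
\]
Dividing by $h$, letting $h\to0$ and using \eqref{eq:polar}, we obtain
\[
|\nabla Af(z,r)|\le\frac{2Q}r\int_S|f(z\,\delta_r\theta)-m|\dd\sigma(\theta).
\]
Now \eqref{eq:averages} follows from Lemma \ref{lem:trace} applied to $g(y)=f(z\,\delta_ry)$, for which $\nabla g(y)=r(\nabla f)(z\,\delta_ry)$.

In general, take smooth $f_n\to f$ in $W^{1,a}_{loc}(\G)$. Then $Af_n\to Af$ locally uniformly. By \eqref{eq:averages} for $f_n-f_{n'}$, the derivatives $\nabla Af_n$ and $\partial_rAf_n$ also converge locally uniformly. All assertions pass to the limit.
\end{proof}

\section{Boundedness}\label{sec:bounded}

From now on, $p,q,\beta$ and $a$ are as in Theorem \ref{thm:main}. Set
\[
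Ng:=\big(\wM_{a\beta}(|g|^a)\big)^{1/a}.
\]
By the Hardy--Littlewood theorem and its fractional version, $\wM_\beta$ maps $L^p$ to $L^q$, and $\wM_{a\beta}$ maps $L^{p/a}$ to $L^{q/a}$. Hence $N$ is sublinear and bounded from $L^p$ to $L^q$.

\begin{proof}[Proof of the boundedness in Theorem \ref{thm:main}]
Replacing $f$ by $|f|$, we may assume that $f\ge0$. For $r>0$, define
\[
u_r(x):=\begin{cases}A_\beta f(x,r)&\text{if }\CM=M_\beta,\\[2pt] \max_{d(z,x)\le r}A_\beta f(z,r)&\text{if }\CM=\wM_\beta.\end{cases}
\]
Then $\CM f$ is the supremum of $u_r$ over the positive rationals $r$. We claim that
\begin{equation}\label{eq:ur}
|u_r(x)-u_r(y)|\le d(x,y)\sup_{d(w,x)\le2r}|\nabla A_\beta f(w,r)|\qquad\text{if }d(x,y)\le r.
\end{equation}

In the centered case, integrate along a geodesic from $x$ to $y$. In the non-centered case, let $z$ attain the maximum defining $u_r(x)$. On a geodesic from $z$ to $y$, there is a point $z'$ with $d(z',y)\le r$ and $d(z,z')\le d(x,y)$. The arc from $z$ to $z'$ stays within distance $2r$ of both $x$ and $y$, and
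\[
u_r(x)-u_r(y)\le A_\beta f(z,r)-A_\beta f(z',r).
\]
Integrating along this arc, and then exchanging $x$ and $y$, proves \eqref{eq:ur}.

If $d(w,x)\le2r$, then $B(w,3r)\subseteq B(x,5r)$. By \eqref{eq:ur} and \eqref{eq:averages}, $u_r$ is locally Lipschitz and $|\nabla u_r|\le CN(\nabla f)$ a.e., with $C$ independent of $r$. The same bound holds for the maximum of finitely many $u_r$. A sequence of such maxima increases to $\CM f$, and hence converges to it in $L^q$. Their gradients are dominated by $CN(\nabla f)\in L^q$, so a subsequence converges weakly in $L^q$. The limit is $\nabla\CM f$, and it satisfies \eqref{eq:pointwise}.
\end{proof}

\section{Continuity}\label{sec:continuity}

As in Luiro \cite{Lu1}, we compute the gradient in terms of maximising balls and follow these balls along a convergent sequence of functions. As in \cite{CMP}, the problem is reduced to the convergence of norms. This is convenient in the non-centered case, where we only need the length of the gradient and not its direction.

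\subsection{Preliminaries}

\subsubsection{Touching from below}

\begin{lemma}\label{lem:touch}
Let $u\in W^{1,1}_{loc}(\G)$, and let $x$ be a Lebesgue point of $u$ and $\nabla u$. Suppose that $\phi$ is Lipschitz near $x$, that $\phi\le u$ there, and that $\phi(x)=u(x)$. Then
\[
\phi(y)\le u(x)+\langle\nabla u(x),\pi(x^{-1}y)\rangle+o(d(x,y))\qquad\text{as }y\to x.
\]
\end{lemma}

\begin{proof}
Let $P(y):=u(x)+\langle\nabla u(x),\pi(x^{-1}y)\rangle$, so that $\nabla P\equiv\nabla u(x)$. Applying \eqref{eq:telescope} to $u-P$, we get $\fint_{B(x,h)}|u-P|=o(h)$. Let $L$ be a Lipschitz constant of $\phi-P$ near $x$, let $h=d(x,y)$, and let $0<\eta<1$. Then
\[
(\phi-P)(y)\le L\eta h+\fint_{B(y,\eta h)}(u-P)\le L\eta h+(2/\eta)^Q\fint_{B(x,2h)}|u-P|.
\]
Divide by $h$, and let first $h\to0$ and then $\eta\to0$.
\end{proof}

\subsubsection{Good pairs}

A pair $(z,r)\in\G\times[0,\infty)$ is \emph{admissible} for $x$ if $z=x$ in the centered case, and if $d(z,x)\le r$ in the non-centered case. Let $0\le f\in W^{1,p}(\G)$ and let $x$ be a Lebesgue point of $f$. Set $A_\beta f(x,0):=f(x)$ if $\beta=0$, and $A_\beta f(x,0):=0$ if $\beta>0$. Then $A_\beta f$ is continuous on the set of admissible pairs, and H\"older's inequality gives
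\begin{equation}\label{eq:decay}
A_\beta f(z,r)\le r^{\beta-Q/p}\|f\|_p.
\end{equation}
Hence some admissible pair satisfies $A_\beta f(z,r)=\CM f(x)$. We call any such pair \emph{good} for $f$ at $x$. The following lemma is a counterpart of the Euclidean formulae in \cite{Lu1,Lu2}.

\begin{lemma}\label{lem:formula}
Let $0\le f\in W^{1,p}(\G)$. For almost every $x$ and every pair $(z,r)$ that is good for $f$ at $x$, the following hold.
\begin{enumerate}[i)]
\item If $r>0$ and $\CM=M_\beta$, then $\nabla\CM f(x)=\nabla A_\beta f(x,r)$.
\item If $r>0$ and $\CM=\wM_\beta$, then $|\nabla\CM f(x)|=-\partial_rA_\beta f(z,r)$.
\item If $r=0$ and $\beta=0$, then $\nabla\CM f(x)=\nabla f(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Section \ref{sec:bounded}, $u:=\CM f$ belongs to $W^{1,q}(\G)$. Item iii) holds because $\nabla u=\nabla f$ a.e.\ on $\{u=f\}$. For the other items, let $x$ be a Lebesgue point of $f$, $u$ and $\nabla u$.

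For i), apply Lemma \ref{lem:touch} to $\phi=A_\beta f(\cdot,r)$ with $y=x\exp(hv)$ and $h\to0^+$. This gives $\langle\nabla A_\beta f(x,r),v\rangle\le\langle\nabla u(x),v\rangle$ for all $v\in V_1$, so the two gradients agree.

For ii), let $\kappa:=\partial_rA_\beta f(z,r)$. The function $\phi(y):=A_\beta f(z,r+d(x,y))$ lies below $u$ and agrees with it at $x$. Lemma \ref{lem:touch} with $y=x\exp(hv)$ gives $\kappa\le\langle\nabla u(x),v\rangle$ for all unit vectors $v$. Thus $|\nabla u(x)|\le-\kappa$, and we are done if $\kappa=0$.

If $\kappa<0$, then $d(z,x)=r$, for otherwise a slightly smaller radius would give an admissible pair with a larger value. We may therefore apply Lemma \ref{lem:touch} to $\phi(y):=A_\beta f(z,d(z,y))$. Take $y=\gamma(h)$, where $\gamma$ is a geodesic from $x$ to $z$. Since $d(z,y)=r-h$ and $|\pi(x^{-1}y)|\le h$, we obtain $-\kappa h\le|\nabla u(x)|h+o(h)$. Hence $-\kappa\le|\nabla u(x)|$.
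\end{proof}

\subsubsection{Small balls}

\begin{lemma}\label{lem:small}
Let $f\in W^{1,p}(\G)$. For almost every $x$,
\[
\lim_{r\to0}\ \sup_{d(z,x)\le r}\big(|\nabla Af(z,r)-\nabla f(x)|+|\partial_rAf(z,r)|\big)=0.
\]
\end{lemma}

\begin{proof}
Let $P(y):=\langle\nabla f(x),\pi(y)\rangle$. The ball $B(e,1)$ is invariant under inversion and $\pi(y^{-1})=-\pi(y)$, so $AP(z,r)=P(z)$. Thus $\nabla AP\equiv\nabla f(x)$ and $\partial_rAP\equiv0$. By \eqref{eq:averages} for $f-P$, the supremum in the statement is at most
\[
C\Big(\fint_{B(x,4r)}|\nabla f-\nabla f(x)|^a\Big)^{1/a}.
\]
This tends to zero for almost every $x$, by the Lebesgue differentiation theorem.
\end{proof}

\subsection{Proof of the continuity in Theorem \ref{thm:main}}

Let $f_j\to f$ in $W^{1,p}(\G)$. It suffices to show that every subsequence has a further subsequence along which $\CM f_j\to\CM f$ in $W^{1,q}(\G)$. If $f=0$, this follows from the boundedness, so let $f\ne0$. The formula for $\nabla|f|$ and dominated convergence show that $|f_j|\to|f|$ in $W^{1,p}(\G)$. We may thus assume that $f_j,f\ge0$ and that $\sum_j\|f_j-f\|_{W^{1,p}}<\infty$. Then
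\[
H:=\sum_j\Big(\wM_\beta(f_j-f)+N(\nabla f_j-\nabla f)\Big)\in L^q(\G).
\]
In particular, the terms of this series tend to zero a.e. Also, $\nabla f_j\to\nabla f$ a.e.

By sublinearity, $\CM f_j\to\CM f$ in $L^q$ and a.e. By \eqref{eq:pointwise},
\begin{equation}\label{eq:dominated}
|\nabla\CM f_j|\le C\big(N(\nabla f)+H\big)\in L^q(\G),
\end{equation}
and therefore $\nabla\CM f_j\rightharpoonup\nabla\CM f$ weakly in $L^q$. We will prove that
\begin{equation}\label{eq:limsup}
\limsup_{j\to\infty}|\nabla\CM f_j(x)|\le|\nabla\CM f(x)|\qquad\text{for a.e. }x.
\end{equation}
Together with \eqref{eq:dominated} and Fatou's lemma, this yields $\limsup_j\|\nabla\CM f_j\|_q\le\|\nabla\CM f\|_q$. Since $L^q(\G;V_1)$ is uniformly convex, the weak convergence is then strong.

To prove \eqref{eq:limsup}, fix $x$ outside the null sets above and those of Lemmas \ref{lem:formula} and \ref{lem:small} for $f$ and all the $f_j$. Pass to a subsequence realising the upper limit, and let $(z_j,r_j)$ be good for $f_j$ at $x$. Since $\CM f_j(x)\to\CM f(x)>0$, the radii $r_j$ are bounded by \eqref{eq:decay}. We may therefore assume that $(z_j,r_j)$ converges to an admissible pair $(z,r)$. On admissible pairs,
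\[
|A_\beta f_j-A_\beta f|\le\wM_\beta(f_j-f)(x)\to0,
\]
so $(z,r)$ is good for $f$ at $x$.

\textit{Case 1: $r>0$.} By \eqref{eq:averages} and H\"older's inequality, $\nabla A_\beta f_j$ and $\partial_rA_\beta f_j$ converge locally uniformly on $\G\times(0,\infty)$ to the continuous functions $\nabla A_\beta f$ and $\partial_rA_\beta f$. Items i) and ii) of Lemma \ref{lem:formula} then give $|\nabla\CM f_j(x)|\to|\nabla\CM f(x)|$.

\textit{Case 2: $r=0$.} Here $\beta=0$, because $\CM f(x)>0$. Hence $\nabla\CM f(x)=\nabla f(x)$ by Lemma \ref{lem:formula} iii). Along the indices with $r_j=0$, the same item gives $\nabla\CM f_j(x)=\nabla f_j(x)\to\nabla f(x)$. Along the indices with $r_j>0$, \eqref{eq:averages} gives
\[
|\nabla A(f_j-f)(z_j,r_j)|+|\partial_rA(f_j-f)(z_j,r_j)|\le CN(\nabla f_j-\nabla f)(x)\to0.
\]
By Lemma \ref{lem:small}, it follows that $\nabla Af_j(z_j,r_j)\to\nabla f(x)$ and $\partial_rAf_j(z_j,r_j)\to0$. By Lemma \ref{lem:formula}, $|\nabla\CM f_j(x)|$ tends along these indices to $|\nabla f(x)|$ in the centered case, and to $0$ in the non-centered case.

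In both cases \eqref{eq:limsup} holds, and Theorem \ref{thm:main} is proved.\qed

\end{document}
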